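# Approximate units, AF algebras and the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the continuum hypothesis (CH) is equivalent to the statement that every C\*-algebra on a separable Hilbert space has a $\ll$-increasing approximate unit. When CH fails, there are both scattered and simple counterexamples. We also show that CH is equivalent to the statement that every locally matricial C\*-algebra on a separable Hilbert space is approximately matricial, which settles a question of Takesaki. In ZFC, we construct a scattered non-AF subalgebra of $\mathcal B(\ell_2(\omega_1))$ that is the inductive limit of a *sequence* of AF ideals. These results answer both questions of Bice and Koszmider.

## 1. Introduction

Write $a\ll b$ if $a=ab$. A *$\ll$-unit* of a C\*-algebra is an approximate unit $(u_\lambda)$ of positive contractions such that $u_\lambda\ll u_\mu$ whenever $\lambda\prec\mu$.

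A C\*-algebra is *AF* if it has a directed family of finite-dimensional subalgebras with dense union. It is *LF* if each finite subset can be approximated arbitrarily well from a finite-dimensional subalgebra. Using full matrix algebras instead gives the classes *AM* (approximately matricial) and *LM* (locally matricial). A C\*-algebra is *scattered* if all its self-adjoint elements have countable spectrum. Every AF algebra has a $\ll$-unit.

### Previous results

Farah and Katsura [FK, Theorems 1.3 and 1.5] proved that LF implies AF, and LM implies AM, for algebras of density at most $\aleph_1$. They showed that both implications fail in every larger density. Hence AF algebras are not closed under arbitrary direct limits [FK, Corollary 1.6], but that argument needs an index set of size at least $\aleph_2$.

Bice and Koszmider [BK, Theorem 1.3] proved that a C\*-algebra with an approximate unit of size at most $\aleph_1$ has a $\ll$-unit. They also gave the first algebras without one. On small Hilbert spaces they obtained the following examples without a $\ll$-unit [BK, Theorems 1.4, 1.10 and §5]:

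* a subalgebra of $\mathcal B(\ell_2(\omega_1))$, in ZFC;
* a scattered subalgebra of $\mathcal B(\ell_2(\omega_1))$, if there is a Canadian tree;
* a subalgebra of $\mathcal B(\ell_2)$, if there is an uncountable $Q$-set;
* a scattered subalgebra of $\mathcal B(\ell_2)$, if there is a Canadian tree and $\wp(\omega_1)$ embeds in $\wp(\mathbb N)/\mathrm{Fin}$.

The last two hypotheses imply $2^{\aleph_0}=2^{\aleph_1}$, so they are strictly stronger than $\neg$CH. Three questions were left open, and I know of no later work that settles them.

**Q1** [BK, Question 1.12]. Is there, in ZFC, a scattered non-AF subalgebra of $\mathcal B(\ell_2(\omega_1))$?

**Q2** [BK, Question 1.14]. Is being AF preserved by inductive limits of length $\omega_1$, or even of length $\omega$?

**Q3** (Takesaki; [FK, 7.19], recalled in [BK, §1]). Can a subalgebra of $\mathcal B(\ell_2)$ be LM but not AM?

### New results

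**Theorem.** *Let $\kappa$ be an infinite cardinal with $2^\kappa\ge\aleph_2$. Then $\mathcal B(\ell_2(\kappa))$ contains C\*-algebras $A_1,\dots,A_4$ of density $\aleph_2$ with the following properties.*

1. *$A_1$ is scattered, is 2-subhomogeneous, and has no $\ll$-unit. It is the union of a continuous increasing $\omega_1$-chain of AF ideals.*
2. *$A_2$ is scattered and has no $\ll$-unit. It is the closure of the union of an increasing sequence of AF ideals.*
3. *$A_3$ is unital and LM, but not AF.*
4. *$A_4$ is simple and has no $\ll$-unit. It is a hereditary subalgebra of a simple unital AF subalgebra of $\mathcal B(\ell_2(\kappa))$.*

The hypothesis holds in ZFC for $\kappa=\aleph_1$. So Q1 has a positive answer, and Q2 has a negative answer for both lengths. For $\kappa=\aleph_0$ the hypothesis is exactly $\neg$CH. This gives the following corollary, in which (f) answers Q3.

**Corollary.** *The following are equivalent.*

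* (a) *CH.*
* (b) *Every C\*-subalgebra of $\mathcal B(\ell_2)$ has a $\ll$-unit.*
* (c) *Every simple C\*-subalgebra of $\mathcal B(\ell_2)$ has a $\ll$-unit.*
* (d) *Every LF subalgebra of $\mathcal B(\ell_2)$ is AF.*
* (e) *Every scattered subalgebra of $\mathcal B(\ell_2)$ is AF.*
* (f) *Every LM subalgebra of $\mathcal B(\ell_2)$ is AM.*
* (g) *The closed union of any increasing sequence of AF subalgebras of $\mathcal B(\ell_2)$ is AF.*
* (h) *Hereditary subalgebras of AF subalgebras of $\mathcal B(\ell_2)$ are AF.*

*Proof.* Under CH, every subalgebra of $\mathcal B(\ell_2)$ has cardinality at most $\aleph_1$. The algebras in (e), (g) and (h) are LF (see (F1) and (F3) below). So (b)–(h) follow from the positive results of [BK] and [FK] quoted above. If CH fails, the Theorem refutes each of (b)–(h). ∎

The same positive results show that both the hypothesis $2^\kappa\ge\aleph_2$ and the density $\aleph_2$ in the Theorem are optimal.

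### Sources of the methods

Lemma 2.1 is the classical free-pair argument of Sierpiński and Kuratowski. It is used for the same purpose in [FK] and [BK]. The algebra $D$ in §3.1, the arrangement of generators in rows and columns, and the use of trees come from [BK]. Turning an obstruction for a small diagram into one for a single large algebra is also the idea behind the condensates of Gillibert and Wehrung [GW]. The use of dense subgroups to represent large AM algebras on small Hilbert spaces follows [FK, §7]. Section 5 adapts Goodearl's construction [G].

The main additional ingredients are the decreasing dense subspaces in §3.2, an obstruction in §4 that survives tensoring with $\mathcal B(H)$, and a tracial obstruction in §5.

## 2. Preliminaries

We write $\mathbb N=\{1,2,\dots\}$, $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$, and $\mathbb M_n$ for the $n\times n$ matrices. A \*-algebra is *locally finite* if each finite subset generates a finite-dimensional \*-subalgebra. A C\*-algebra is AF exactly when it has a dense locally finite \*-subalgebra.

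We use the following standard facts.

* **(F1)** Scatteredness passes to subalgebras and extensions (see [GK, Theorem 1.4]). If $K$ is a scattered compact space and $A$ is scattered, then so is $C(K,A)$ [BK, Lemma 5.4]. Scattered algebras are LF [L, Lemma 5.1].
* **(F2)** Every separable subalgebra of an LF algebra lies in a separable AF subalgebra [FK, Lemmas 2.11 and 2.13].
* **(F3)** Hereditary subalgebras of separable AF algebras are AF [E, Theorem 3.1]. By (F2), hereditary subalgebras of LF algebras are therefore LF.
* **(F4)** In a unital separable AF algebra, any finite-dimensional subalgebra is the first term of an increasing sequence of finite-dimensional subalgebras with dense union. To see this, conjugate a given sequence by a unitary, using [D, Lemma III.3.2].
* **(F5)** If $|I|\le 2^\kappa$, then the compact group $2^I=(\mathbb Z/2)^I$ has a dense subgroup of size at most $\kappa$. This follows from the Hewitt–Marczewski–Pondiczery theorem.

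Representations can be amplified, so it suffices to represent each example faithfully on a Hilbert space of dimension at most $\kappa$. We may also take $\kappa$ to be the least cardinal with $2^\kappa\ge\aleph_2$. Then either $\kappa=\aleph_0$, or $\kappa=\aleph_1$ and CH holds. In both cases
$$|2^{<\kappa}|=\kappa .$$
Each example has density at most $\aleph_2$ by construction. Each is LF and not AF, so its density is exactly $\aleph_2$ by [FK].

Fix disjoint sets $X,Y$ with $|X|=\aleph_2$ and $|Y|=\aleph_1$. Let $\delta_x\in 2^X$ be the indicator function of $\{x\}$. Call a closed set $S\subseteq2^X$ *admissible* if it contains $0$ and every $\delta_x$. Define admissible sets $T\subseteq 2^Y$ in the same way.

**Lemma 2.1.** *Let $S,T$ be admissible. Let $f_x$ $(x\in X)$ and $g_{y,n}$ $(y\in Y,\ n\in\mathbb N)$ be continuous functions from $S\times T$ to a Banach space. Then there are $x$ and $y$ such that*
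$$f_x(\delta_x,\delta_y)=f_x(\delta_x,0)\quad\text{and}\quad g_{y,n}(\delta_x,\delta_y)=g_{y,n}(0,\delta_y)\ \text{ for all }n.$$

*Proof.* Each function is a uniform limit of locally constant functions, so it depends on a countable set of coordinates. Fix such a set for each function. The sets for all the $g_{y,n}$ have union of size at most $\aleph_1$. Choose $x\in X$ outside this union, and then $y\in Y$ outside the set for $f_x$. ∎

**Lemma 2.2.** *Let $K$ be a zero-dimensional compact space and $Z$ a Banach space. Let $Z_\gamma\subseteq Z$ $(\gamma\in K)$ be subspaces such that each $\gamma$ has a neighbourhood on which $Z_{\gamma'}\supseteq Z_\gamma$. Then every continuous $f$ with $f(\gamma)\in\overline{Z_\gamma}$ for all $\gamma$ is a uniform limit of locally constant functions $g$ with $g(\gamma)\in Z_\gamma$ for all $\gamma$.*

*Proof.* Choose $z_\gamma\in Z_\gamma$ with $\|z_\gamma-f(\gamma)\|<\varepsilon$. On a clopen neighbourhood of $\gamma$ we have $z_\gamma\in Z_{\gamma'}$ and $\|z_\gamma-f(\gamma')\|<\varepsilon$. Take a finite subcover and make it disjoint. ∎

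**Lemma 2.3.** *There are admissible $S$ and $T$ that are scattered and have dense subsets of size at most $\kappa$.*

*Proof.* We construct $S$; the construction of $T$ is the same. Identify $X$ with a set of binary sequences of length $\kappa$, and identify $2^X$ with $\wp(X)$. For $\sigma\in2^{\le\kappa}$ let $C_\sigma=\{x\in X:x\text{ extends }\sigma\}$. Put
$$S=\{\emptyset\}\cup\{C_\sigma:\sigma\in2^{\le\kappa}\}.$$
This family contains all singletons.

For nonempty $C\subseteq X$, let $\sigma(C)$ be the longest common initial segment of its members. There are $x,x'\in C$, equal if $C$ is a singleton, with $\sigma(\{x,x'\})=\sigma(C)$. Every member of $S$ that contains $x$ and $x'$ contains $C_{\sigma(C)}$. The same is then true of every member of $\overline S$. In particular, a nonempty $C\in\overline S$ equals $C_{\sigma(C)}$. So $S$ is closed.

Let $S'\subseteq S$ have a nonempty member. Choose a nonempty $C\in S'$ with $\sigma(C)$ of least length, and take $x,x'$ as above. If $C'\in S'$ contains $x$ and $x'$, then $\sigma(C')$ is an initial segment of $\sigma(C)$. By minimality they are equal, so $C'=C$. Thus $C$ is isolated in $S'$, and $S$ is scattered.

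Finally, $\{x\}=\lim_{\alpha<\kappa}C_{x|\alpha}$. So $\emptyset$ and the sets $C_\sigma$ with $\sigma\in2^{<\kappa}$ form a dense subset. ∎

## 3. The scattered examples

Let $S,T$ be admissible. For a C\*-algebra $M$ with subalgebras $E,Q$ such that $E\cap Q=0$, define
$$\mathcal A(M;E,Q)=\{f\in C(S\times T,M): f(s,0)\in E\text{ and }f(0,t)\in Q\text{ for all }s,t\}.$$

**Lemma 3.1.** *Suppose that $Q$ is commutative and that $\mathcal A(M;E,Q)$ has a $\ll$-unit. Let $e\in E$ and $q_1,q_2,\ldots\in Q$ be projections. Then there are positive elements $a\in E$ and $c_n\in M$ such that*
$$\|e-ea\|<1,\qquad a\ll c_n,\qquad q_n\ll c_n\qquad(n\in\mathbb N).$$

*Proof.* The functions $e_x(s,t)=s(x)e$ and $q_{y,n}(s,t)=t(y)q_n$ belong to the algebra. Choose members $u_x,v_{y,n}$ of the $\ll$-unit with
$$\|e_x-e_xu_x\|<1,\qquad \|q_{y,n}-q_{y,n}v_{y,n}\|<1.$$
By Lemma 2.1 there are $x,y$ such that $a:=u_x(\delta_x,\delta_y)\in E$ and $b_n:=v_{y,n}(\delta_x,\delta_y)\in Q$ for all $n$. Clearly $\|e-ea\|<1$.

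Choose $w_n$ in the $\ll$-unit with $u_x,v_{y,n}\ll w_n$, and put $c_n=w_n(\delta_x,\delta_y)$. Then $a,b_n\ll c_n$. Since $\|q_n-q_nb_n\|<1$, the element $q_nb_n$ is invertible in $q_nQ$. Hence $q_n\in Qb_n$, and so $q_n\ll c_n$. ∎

**Lemma 3.2.** *Let $M^\circ$ be a dense \*-subalgebra of $M$ such that $M^\circ\cap E$ is dense in $E$ and $M^\circ\cap Q$ is dense in $Q$. Then the locally constant $M^\circ$-valued elements of $\mathcal A(M;E,Q)$ are dense. If $M^\circ$ is locally finite, then $\mathcal A(M;E,Q)$ is AF.*

*Proof.* Apply Lemma 2.2 with $Z_{(0,0)}=0$ and, for $s,t\ne0$,
$$Z_{(s,0)}=M^\circ\cap E,\qquad Z_{(0,t)}=M^\circ\cap Q,\qquad Z_{(s,t)}=M^\circ.$$
Locally constant functions from a compact space to a locally finite \*-algebra form a locally finite \*-algebra. ∎

For the rest of this section, take $S,T$ from Lemma 2.3. If $M$ is scattered, then so is $\mathcal A(M;E,Q)$, by (F1). If $M$ is separable, then evaluation on a dense subset of $S\times T$ represents $\mathcal A(M;E,Q)$ faithfully on a space of dimension at most $\kappa$. Both choices of $M$ below are scattered and separable.

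### 3.1. Proof of part (1)

Let $P=e_{11}\in\mathbb M_2$. Let $R_k$ be the rotation by the angle $1/k$, with $R_\infty=1$, and put $P_k=R_kPR_k^*$. As in [BK, §2.2], let
$$D=\{a\in C(\overline{\mathbb N},\mathbb M_2):a(\infty)\in\mathbb CP\},$$
and define projections $p,q\in D$ by $p(k)=P$ and $q(k)=P_k$. The corners $pDp$ and $qDq$ are commutative and have zero intersection. Put
$$A_1=\mathcal A(D;pDp,qDq).$$
Explicitly, $A_1$ consists of those $f\in C(S\times T\times\overline{\mathbb N},\mathbb M_2)$ that satisfy
$$f(s,0,k)\in\mathbb CP,\qquad f(0,t,k)\in\mathbb CP_k,\qquad f(s,t,\infty)\in\mathbb CP.\tag{1}$$
In particular it is 2-subhomogeneous.

**There is no $\ll$-unit.** Otherwise apply Lemma 3.1 with $e=p$ and $q_n=q$. The resulting $a$ is invertible in $pDp$, so $p,q\ll c_1$. For finite $k$, the ranges of $P$ and $P_k$ span $\mathbb C^2$, so $c_1(k)=1$. This contradicts $c_1(\infty)\in\mathbb CP$.

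**The chain of ideals.** The map $\chi(f)=f(0,\cdot)$ is a \*-homomorphism from $A_1$ to $C_0(T\setminus\{0\},qDq)$. It is onto, since $g$ lifts to $(s,t)\mapsto g(t)$. Enumerate $Y=\{y_\beta:\beta<\omega_1\}$ and put
$$O_\alpha=\{t\in T:t(y_\beta)=1\text{ for some }\beta<\alpha\},\qquad I_\alpha=\chi^{-1}\big(C_0(O_\alpha,qDq)\big).$$
The ideals $I_\alpha$ form a continuous increasing chain with dense union. The chain has length $\omega_1$, so its union is closed and equals $A_1$.

**Each $I_\alpha$ is AF.** Write $O_\alpha$ as a disjoint union of clopen sets $O^j$ $(j\in\mathbb N)$, some possibly empty. Put $w(t,k)=R_k$ if $t\in O^j$ for some $j\le k$, and $w(t,k)=1$ otherwise. Each $w(\cdot,k)$ is locally constant, and $w(\cdot,k)\to1$ uniformly. So $w$ is a continuous unitary-valued function.

The algebra $w^*I_\alpha w$ consists of the continuous functions with $f(s,t,k)\in Z_{(s,t,k)}$ everywhere, where
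$$Z_{(s,t,k)}=\begin{cases}0&\text{if }s=0,\ t\notin O_\alpha,\\ \mathbb CP_k&\text{if }s=0,\ t\in O^j,\ k<j,\\ \mathbb M_2&\text{if }s\ne0,\ t\ne0,\ k<\infty,\\ \mathbb CP&\text{otherwise.}\end{cases}$$
These spaces satisfy the hypothesis of Lemma 2.2. This is clear in the first and third cases. In the second case, use the neighbourhood $S\times O^j\times\{k\}$. In the fourth, use $\{s\neq0\}$ if $s\ne0$, and $S\times O^j\times[j,\infty]$ if $s=0$ and $t\in O^j$.

Hence the locally constant functions in $w^*I_\alpha w$ are dense, and $I_\alpha$ is AF. ∎

**Remark.** Lemma 2.1 holds whenever $|X|\ge\aleph_2$ and $|Y|\ge\aleph_1$. Carry out the construction with $\kappa=\aleph_0$ and with $X,Y$ copies of the whole of $2^{\mathbb N}$. This defines, in ZFC, one explicit scattered subalgebra of $\ell_\infty(\mathbb M_2)$. It is AF if CH holds, and it has no $\ll$-unit if CH fails.

### 3.2. Proof of part (2)

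Let $H=L^2[0,1]$, and let $\mathcal K$ be the compact operators on $H$. Let $V_n$ be the space of polynomials that vanish at $0$ to order at least $n$. Each $V_n$ is dense in $H$, and
$$V_1\supseteq V_2\supseteq\cdots,\qquad\bigcap_nV_n=0 .$$
By Gram–Schmidt, $H$ has an orthonormal basis $(\xi_{n,k})_{k\in\mathbb N}$ whose *algebraic* span is $V_n$. Let $r_{n,k}$ be the projection onto $\mathbb C\xi_{n,k}$.

Let $\Omega$ be the one-point compactification of $\mathbb N\times\overline{\mathbb N}$. Its rows $\Omega_n=\{n\}\times\overline{\mathbb N}$ are clopen. By restriction, regard $J=C(\Omega,\mathcal K)$ as a subalgebra of $\ell_\infty(\mathbb N\times\mathbb N,\mathcal B(H))$. In the larger algebra define pairwise orthogonal projections
$$q_n(m,k)=\begin{cases}1-r_{n,k}&\text{if }m=n,\\0&\text{if }m\ne n.\end{cases}$$

For $f\in J$ we have $\|r_{n,k}f(n,k)\|\to0$ as $k\to\infty$, because $f(n,k)$ converges to a compact operator. Hence $q_nJ\subseteq J$. Let $Q=C^*(q_n:n\in\mathbb N)\cong c_0$. Then $J\cap Q=0$, and $M=J+Q$ is a separable C\*-algebra with ideal $J$ and quotient $c_0$. It is scattered by (F1).

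Let $E\subseteq J$ be the copy of $\mathcal K$ formed by the constant functions, and put
$$A_2=\mathcal A(M;E,Q).$$

**There is no $\ll$-unit.** Otherwise Lemma 3.1, applied with a nonzero projection $e$, gives a nonzero positive $a\in\mathcal K$ and positive $c_n\in M$ with $a,q_n\ll c_n$. Choose a nonzero $\eta\in aH$, and then $n$ with $\eta\notin V_n$. Then $\langle\eta,\xi_{n,k}\rangle\ne0$ for infinitely many $k$.

For each such $k$, the operator $c_n(n,k)$ fixes $\eta$ and every vector orthogonal to $\xi_{n,k}$. Hence $c_n(n,k)=1$. On the other hand, there are $f\in J$ and $\lambda\in\mathbb C$ such that
$$c_n(n,k)=f(n,k)+\lambda(1-r_{n,k})\quad\text{for all }k.$$
Working modulo the compact operators gives $\lambda=1$. So $f(n,k)=r_{n,k}$ for infinitely many $k$. This is impossible, because $f(n,k)$ converges in norm.

**The sequence of ideals.** Let $Q_n=\operatorname{span}\{q_1,\dots,q_n\}$ and $J_n=J+Q_n$. Then $J_n$ is an ideal of $M$ and $J_n\cap Q=Q_n$. Thus
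$$I_n:=\mathcal A(J_n;E,Q_n)=A_2\cap C(S\times T,J_n)$$
is an ideal of $A_2$. These ideals increase. Their union is dense, by Lemma 3.2 applied to $\bigcup_nJ_n$.

**Each $I_n$ is AF.** For a subspace $V\subseteq H$, let $\mathcal F(V)$ be the span of the operators $\langle\,\cdot\,,\eta\rangle\eta'$ with $\eta,\eta'\in V$. This is a locally finite \*-algebra, and it is dense in $\mathcal K$ if $V$ is dense in $H$.

Fix $n$. Let $J^\circ$ consist of the locally constant functions on $\Omega$ that take values in $\mathcal F(V_m)$ on $\Omega_m$ for each $m\le n$, and in $\mathcal F(V_n)$ elsewhere. The space $M^\circ=J^\circ+Q_n$ is dense in $J_n$ and contains $Q_n$. Since $V_n\subseteq V_m$ for $m\le n$, it contains the constant functions with values in $\mathcal F(V_n)$, and these are dense in $E$. By Lemma 3.2, it remains to show that $M^\circ$ is a locally finite \*-algebra.

For $m\le n$ and $l\in\mathbb N$, put $F_{m,l}=\mathcal F(\operatorname{span}\{\xi_{m,1},\dots,\xi_{m,l}\})$. Let $C_{m,l}$ be the finite-dimensional algebra of $F_{m,l}$-valued functions that are supported on $\Omega_m$ and constant on $\{(m,k):l<k\le\infty\}$.

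The projection $r_{m,k}$ belongs to $F_{m,l}$ if $k\le l$, and annihilates it if $k>l$. So $q_mC_{m,l}\subseteq C_{m,l}$. Thus $C_{m,l}+\mathbb Cq_m$ is a finite-dimensional \*-algebra, and it increases with $l$.

Now $M^\circ$ is the direct sum of the $n$ algebras $\bigcup_l(C_{m,l}+\mathbb Cq_m)$ and the algebra of locally constant $\mathcal F(V_n)$-valued functions on $\Omega\setminus\bigcup_{m\le n}\Omega_m$. All these summands are locally finite. ∎

## 4. An LM algebra that is not AF

We begin with a criterion for enlarging a finite-dimensional subalgebra to a full matrix algebra.

**Lemma 4.1.** *Let $A$ be a unital LF algebra and $F\subseteq A$ a unital finite-dimensional subalgebra. Let $p_1,\dots,p_r$ be minimal projections, one from each summand of $F$. Suppose that $n[p_i]=n_i[1]$ in $K_0(A)$ for positive integers $n,n_1,\dots,n_r$. Then $F$ lies in a unital full matrix subalgebra of $A$.*

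*Proof.* By (F2), the relations hold in a separable AF subalgebra containing $F$. By (F4) and continuity of $K_0$, they hold in $K_0(F')$ for some finite-dimensional $F'\supseteq F$.

Write $F\cong\bigoplus_i\mathbb M_{k_i}$ and $F'\cong\bigoplus_j\mathbb M_{d_j}$. The rank of $p_i$ in the $j$-th summand of $F'$ is $n_id_j/n$. Let $d=\gcd_j d_j$. By Bézout's identity, each $m_i=n_id/n$ is an integer. Since the inclusion is unital, $\sum_ik_im_i=d$.

So there is a unital embedding $F\to\mathbb M_d$ with multiplicities $m_i$. Its composition with a unital embedding $\mathbb M_d\to F'$ has the same multiplicities as the inclusion $F\subseteq F'$. The two maps are therefore unitarily conjugate in $F'$, and $F$ lies in a copy of $\mathbb M_d$. ∎

### The construction

Let $C$ be the CAR algebra, and fix a unitary $z\in C$ with infinite spectrum. Put
$$M=\mathbb M_2\otimes C,\qquad E=\mathbb M_2\otimes1,\qquad Q=vEv^*,\quad\text{where }v=e_{11}\otimes1+e_{22}\otimes z.$$
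Then $e:=e_{12}\otimes1\in E$ and $q:=e_{21}\otimes z\in Q$.

Let $\Gamma=2^X\times2^Y$. By (F5), choose a dense subgroup $G\le\Gamma$ with $|G|\le\kappa$. It has exponent two, so it is locally finite. For $s,t\ne0$ put
$$M_{(0,0)}=\mathbb C1,\qquad M_{(s,0)}=E,\qquad M_{(0,t)}=Q,\qquad M_{(s,t)}=M.$$
Each $\gamma\in\Gamma$ has a neighbourhood on which $M_{\gamma'}\supseteq M_\gamma$. Define
$$W=\bigotimes_{g\in G}M,\qquad W_\gamma=\bigotimes_{g\in G}M_{\gamma+g}\subseteq W,$$
$$B=\{f\in C(\Gamma,W):f(\gamma)\in W_\gamma\text{ for all }\gamma\}.$$
The algebra $B$ contains $C(\Gamma)$ as a central subalgebra.

Let $\beta_h$ be the automorphism of $W$ that moves the factor indexed by $g$ to the factor indexed by $g+h$. Then $\beta_h(W_{\gamma+h})=W_\gamma$. So
$$\alpha_h(f)(\gamma)=\beta_h(f(\gamma+h))$$
defines an action of $G$ on $B$. Put
$$A_3=B\rtimes_\alpha G,$$
and denote the canonical unitaries by $\lambda_g$.

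### $A_3$ is LM

Call a subalgebra of $B$ *basic* if it has the form $\bigoplus_i1_{O_i}\otimes F_i$. Here $(O_i)$ is a finite clopen partition of $\Gamma$, and $F_i$ is a unital full matrix subalgebra of $W$ contained in $W_\gamma$ for every $\gamma\in O_i$.

Every finite subset of $B$ can be approximated from a basic subalgebra. Indeed, its values at a point $\gamma$ can be approximated from a finite tensor product of unital full matrix subalgebras of the algebras $M_{\gamma+g}$. This tensor product lies in $W_{\gamma'}$ for all $\gamma'$ near $\gamma$. Now use compactness, as in Lemma 2.2.

Let $G_0\le G$ be finite. There is a clopen set $O$ whose $G_0$-translates partition $\Gamma$. To find one, restrict to finitely many coordinates that separate the points of $G_0$, and choose coset representatives there. The elements $\lambda_g1_O\lambda_h^*$ $(g,h\in G_0)$ form a unital system of matrix units, and $1_O(B\rtimes G_0)1_O=1_OB$. Hence
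$$B\rtimes G_0\cong\mathbb M_{|G_0|}(1_OB).$$
It follows that every finite subset of $A_3$ can be approximated from a unital finite-dimensional subalgebra
$$F=\mathbb M_{|G_0|}\Big(\bigoplus_i1_{O\cap O_i}\otimes F_i\Big).$$
In particular, $A_3$ is LF.

Each summand of $F$ has a minimal projection $p=1_{O'}\otimes p'$, where $O'=O\cap O_i\neq\emptyset$ and $p'$ is minimal in $F_i\cong\mathbb M_l$. Thus $l[p]=[1_{O'}]$ in $K_0(A_3)$.

For some $m$ and $j\geq1$, the set $O'$ is a union of $j$ of the $2^m$ cylinders determined by a set of $m$ coordinates. Since $G$ is dense, it permutes these cylinders transitively, so they all have the same class in $K_0(A_3)$. Therefore $2^ml[p]=j[1]$.

After passing to a common multiple, Lemma 4.1 puts $F$ inside a unital full matrix subalgebra. So $A_3$ is LM, and in particular simple.

### A family of representations

Write $W=M\otimes W'$, where $M$ is the factor indexed by $0\in G$. Represent $C$ unitally on a separable space $H_1$, and $W'$ unitally on a space $H_2$ of dimension at most $\kappa$. Put $L=H_2\otimes\ell_2(G)$. Let $\varepsilon_h$ be the projection onto the basis vector of $\ell_2(G)$ indexed by $h$.

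For $\gamma\in\Gamma$, let $\pi_\gamma$ be the representation of $A_3$ on $\mathbb C^2\otimes H_1\otimes L$ in which the $\lambda_g$ act by translation on $\ell_2(G)$ and
$$\pi_\gamma(f)=\sum_{h\in G}\alpha_h(f)(\gamma)\otimes\varepsilon_h\qquad(f\in B).$$
It is faithful because $A_3$ is simple, and its space has dimension at most $\kappa$.

Every $f\in B$ is uniformly continuous on $\Gamma$, so $\gamma\mapsto\pi_\gamma(f)$ is norm continuous. Hence $\gamma\mapsto\pi_\gamma(a)$ is norm continuous for every $a\in A_3$. Also $\alpha_h(f)(\gamma)\in W_\gamma\subseteq M_\gamma\otimes W'$. As $E$ and $Q$ are finite-dimensional, this gives
$$\pi_{(s,0)}(A_3)\subseteq E\otimes\mathcal B(L),\qquad\pi_{(0,t)}(A_3)\subseteq Q\otimes\mathcal B(L).\tag{2}$$

The functions $e_x(s,t)=s(x)\,e\otimes1_{W'}$ and $q_y(s,t)=t(y)\,q\otimes1_{W'}$ belong to $B$. For $h\neq0$, their images under $\alpha_h$ take values in $1\otimes W'$. Let $r=1_{H_2}\otimes\varepsilon_0$, a nonzero projection on $L$. At $\gamma=(\delta_x,\delta_y)$ we obtain
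$$\pi_\gamma(e_x)\in e\otimes r+1\otimes\mathcal B(L),\qquad\pi_\gamma(q_y)\in q\otimes r+1\otimes\mathcal B(L).\tag{3}$$

### $A_3$ is not AF

Suppose that $A^\circ$ is a dense locally finite \*-subalgebra of $A_3$. Choose $a_x,b_y\in A^\circ$ with $\|a_x-e_x\|<1/5$ and $\|b_y-q_y\|<1/5$.

Apply Lemma 2.1 to the functions $\gamma\mapsto\pi_\gamma(a_x)$ and $\gamma\mapsto\pi_\gamma(b_y)$. By (2), there are $x,y$ such that, at $\gamma=(\delta_x,\delta_y)$,
$$a:=\pi_\gamma(a_x)\in E\otimes\mathcal B(L),\qquad b:=\pi_\gamma(b_y)\in Q\otimes\mathcal B(L).$$
So there are $a_{ij},b_{ij}\in\mathcal B(L)$ with
$$a=\begin{pmatrix}1\otimes a_{11}&1\otimes a_{12}\\1\otimes a_{21}&1\otimes a_{22}\end{pmatrix},\qquad b=\begin{pmatrix}1\otimes b_{11}&z^{-1}\otimes b_{12}\\z\otimes b_{21}&1\otimes b_{22}\end{pmatrix}.$$
By (3), $\|a_{12}-r\|<1/5$ and $\|b_{21}-r\|<1/5$. Hence $c=a_{12}b_{21}$ satisfies $\|c-r\|<11/25<1/2$.

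The circle $|\zeta-1|=1/2$ therefore misses the spectrum of every operator on the segment from $r$ to $c$. The associated Riesz idempotent varies continuously along the segment and equals $r\ne0$ at one end. So it is nonzero at $c$, and $c$ is not nilpotent.

After reordering the tensor factors, expand
$$(ab)^n=\sum_{j=-n}^nz^j\otimes c_{n,j},\qquad c_{n,j}\in\mathbb M_2(\mathcal B(L)).$$
The leading coefficient is
$$c_{n,n}=\begin{pmatrix}a_{12}b_{21}&0\\a_{22}b_{21}&0\end{pmatrix}^{n},$$
whose upper left entry is $c^n\ne0$. The powers of $z$ are linearly independent, because $z$ has infinite spectrum. Comparing leading coefficients shows that the operators $(ab)^n$, $n\in\mathbb N$, are linearly independent.

Thus $a_x$ and $b_y$ generate an infinite-dimensional algebra, contrary to the choice of $A^\circ$. This proves part (3). ∎

## 5. A simple algebra without a $\ll$-unit

In this section $S=2^X$, $T=2^Y$ and $K=S\times T\times\overline{\mathbb N}$. Let $A_0\subseteq C(K,\mathbb M_2)$ be defined by the conditions (1).

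**Lemma 5.1.** *There is a unital AM algebra $N$ of density at most $\aleph_2$ that acts on a Hilbert space of dimension at most $\kappa$. It has a dense locally finite unital \*-subalgebra $N^\circ$ and admits a unital embedding $\iota:C(K)\to N$ that maps locally constant functions into $N^\circ$.*

*Proof.* The space $K$ is a continuous image of $2^I$, where $I=X\sqcup Y\sqcup\mathbb N$. Take a dense subgroup $G\le2^I$ of size at most $\kappa$, acting by translation. Let $N=C(2^I)\rtimes G$, which acts on $\ell_2(G)$. Let $N^\circ$ be the span of the elements $f\lambda_g$ with $f$ locally constant.

A finite subset of $N^\circ$ lies in $C(2^{I_0})\rtimes G_0$ for some finite $I_0\subseteq I$ and finite $G_0\le G$. Enlarge $I_0$ so that the restriction map $G_0\to2^{I_0}$ is injective. Then enlarge $G_0$ so that it is bijective. This is possible because $G\to2^{I_0}$ is a surjection of vector spaces over $\mathbb Z/2$. Now $C(2^{I_0})\rtimes G_0$ is a full matrix algebra. ∎

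### A simple AF algebra

For $j\in\mathbb N$ put $L_j=N\otimes\mathbb M_{2^{j+3}}$. In $L_j$ define $\iota_j(f)=\iota(f)\otimes1$ and $r_j=1\otimes e_{11}$. Let
$$N_n=\mathbb M_2\otimes L_1\otimes\dots\otimes L_n\qquad(n\ge0).$$
These algebras and their inductive limit are unital AM, so each is simple and has a unique tracial state. Let $R$ be the weak closure of the limit in its tracial GNS representation. Let $\tau$ be the resulting faithful normal tracial state on $R$.

For $m>n\ge0$, define projections in $R$ by
$$h_n=\prod_{j>n}(1-r_j),\qquad h_{n,m}=r_m\prod_{n<j<m}(1-r_j).$$
For fixed $n$ they are pairwise orthogonal, sum strongly to $1$, and commute with $N_n$. Put $h=h_0$. Then $h_n\ge h$, and
$$\theta:=\tau(h)\ge1-\sum_{j\ge1}2^{-j-3}=\tfrac78.$$

Regard $R$ as the constant functions in $C(K,R)$. Define unital \*-homomorphisms $\rho_n:C(K)\to C(K,R)$ by
$$\rho_n(f)(\gamma)=f(\gamma)h_n+\sum_{m>n}\iota_m(f)h_{n,m},$$
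where the sum converges strongly and does not depend on $\gamma$. They satisfy
$$\rho_n(f)=\iota_{n+1}(f)r_{n+1}+(1-r_{n+1})\rho_{n+1}(f).\tag{4}$$

The range of $\rho_n$ commutes with $N_n$. So $\Phi_n(a\otimes f)=a\rho_n(f)$ defines a \*-homomorphism on $N_n\otimes C(K)=C(K,N_n)$, and
$$\Phi_n(F)(\gamma)h_n=h_n\Phi_n(F)(\gamma)=F(\gamma)h_n.\tag{5}$$
Since $N_n$ is simple and $h_n\ne0$, equation (5) shows that $\Phi_n$ is injective. Let $B_n$ be its range. By (4), $B_n\subseteq B_{n+1}$. Put $B_\infty=\overline{\bigcup_nB_n}$.

**$B_\infty$ is AF.** Let $N_n^\circ\subseteq N_n$ be the algebraic tensor product formed with $N^\circ$ in place of $N$. The elements $a\rho_n(f)$, with $a\in N_n^\circ$ and $f$ locally constant, span a dense locally finite \*-subalgebra of $B_n$. By (4) these \*-subalgebras increase with $n$. Their union is locally finite and dense in $B_\infty$.

**$B_\infty$ is simple.** A nonzero closed ideal contains $\Phi_n(F)\ne0$ for some $n$ and $F$. By (4) it contains
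$$r_{n+1}\Phi_n(F)=(\mathrm{id}\otimes\iota)(F)\otimes e_{11}.$$
This is a nonzero element of the simple unital algebra $N_{n+1}$. So the ideal contains $1$.

**$B_\infty$ acts faithfully on a space of dimension at most $\kappa$.** Let $\varphi$ be a vector state of $N$ in the representation from Lemma 5.1. On each $L_j$ take the tensor product of $\varphi$ with the state given by the $(2,2)$ matrix entry. This state vanishes on $r_j$. Together with a fixed state on $\mathbb M_2$, these states give product states $\varphi_n$ on $N_n$.

Fix $\gamma_0\in K$, and define a state on $B_n$ by $\psi_n(\Phi_n(F))=\varphi_n(F(\gamma_0))$. By (4), $\psi_{n+1}$ extends $\psi_n$, so we obtain a state $\psi$ on $B_\infty$. The GNS space of $\psi_n$ is that of $\varphi_n$, and so has dimension at most $\kappa$. These spaces have dense union in the GNS space of $\psi$. The GNS representation of $\psi$ is faithful by simplicity.

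### The hereditary subalgebra

Let $A_4$ be the hereditary subalgebra of $B_\infty$ generated by $\Phi_0(A_0)$, that is, the closed span of $\Phi_0(A_0)B_\infty\Phi_0(A_0)$. It is simple, and it is LF by (F3).

Let $e\in\mathbb M_2$ be a rank-one projection. Since $h$ commutes with $\mathbb M_2$, we have $\tau(eh)=\theta/2$. By (5),
$$\text{if }f(\gamma)\in\mathbb Ce\text{ for all }f\in A_0,\text{ then }a(\gamma)(1-e)h=0\text{ for all }a\in A_4.\tag{6}$$

Write $\operatorname{supp}u$ for the support projection of $u\in R_+$. Recall that projections $p,p'\in R$ satisfy $\tau(p\vee p')+\tau(p\wedge p')=\tau(p)+\tau(p')$.

**Lemma 5.2.** *Let $e\in\mathbb M_2$ be a rank-one projection. If $u\in R_+$ satisfies $u(1-e)h=0$ and $\|eh(1-u)\|<1$, then*
$$\tau\big((\operatorname{supp}u)\wedge eh\big)\ge\tfrac5{16}.$$

*Proof.* The norm condition gives $eh\wedge(1-\operatorname{supp}u)=0$. So $\tau(\operatorname{supp}u)\ge\tau(eh)=\theta/2$. Both $\operatorname{supp}u$ and $eh$ lie below $1-(1-e)h$, which has trace $1-\theta/2$. Their meet therefore has trace at least
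$$\tfrac\theta2+\tfrac\theta2-\big(1-\tfrac\theta2\big)=\tfrac32\theta-1\ge\tfrac5{16}.\qquad∎$$

Suppose that $A_4$ has a $\ll$-unit. The functions $p_x(s,t,k)=s(x)P$ and $q_y(s,t,k)=t(y)P_k$ belong to $A_0$. Choose members $u_x,v_y$ of the $\ll$-unit with
$$\|\Phi_0(p_x)(1-u_x)\|<1,\qquad\|\Phi_0(q_y)(1-v_y)\|<1.\tag{7}$$
Regard $u_x,v_y$ as continuous functions $S\times T\to C(\overline{\mathbb N},R)$. Lemma 2.1 gives $x,y$ such that, with $\gamma_k=(\delta_x,\delta_y,k)$,
$$u_x(\gamma_k)=u_x(\delta_x,0,k),\qquad v_y(\gamma_k)=v_y(0,\delta_y,k)\qquad(k\in\overline{\mathbb N}).$$
Choose a positive contraction $w\in A_4$ with $u_x,v_y\ll w$.

Fix a finite $k$. By (1) and (6),
$$u_x(\gamma_k)(1-P)h=0,\qquad v_y(\gamma_k)(1-P_k)h=0.$$
Evaluate (7) at $\gamma_k$ and multiply on the left by $h$. By (5),
$$\|Ph(1-u_x(\gamma_k))\|<1,\qquad\|P_kh(1-v_y(\gamma_k))\|<1.$$
Lemma 5.2 now shows that each of the projections
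$$(\operatorname{supp}u_x(\gamma_k))\wedge Ph\qquad\text{and}\qquad(\operatorname{supp}v_y(\gamma_k))\wedge P_kh$$
has trace at least $5/16$. Their meet is zero, because $P\wedge P_k=0$. The operator $w(\gamma_k)$ is the identity on both ranges, so it dominates their join. Hence $\tau(w(\gamma_k))\ge5/8$.

Since $w$ is norm continuous on $K$, it follows that $\tau(w(\gamma_\infty))\ge5/8$. But (1) and (6) give $w(\gamma_\infty)(1-P)h=0$, so
$$\tau(w(\gamma_\infty))\le1-\tfrac\theta2\le\tfrac9{16}<\tfrac58 .$$
This contradiction proves part (4) and completes the proof of the Theorem. ∎
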